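# A short proof of the sharp Kolmogorov rate for Haar unitary matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** E. and M. Meckes proved that the Kolmogorov distance between the spectral measure of a Haar unitary $N\times N$ matrix and the uniform measure has order $(\log N)/N$. Using a theorem of Arguin, Belius and Bourgade, they also identified the sharp constant $1/\pi$. We give short, self-contained proofs of both results. The lower bounds come from polynomial test functions whose expectations are exactly Gaussian. The only fact about random matrices used without proof is Weyl's formula for the eigenvalue density.

## 1. Introduction

Let $U$ be Haar distributed in $\mathbb U(N)$, with eigenangles $\theta_1,\dots,\theta_N\in[0,2\pi)$ and empirical spectral measure $\mu_N$. Let $\nu$ be the uniform measure on the circle, let $\mathcal N_\theta=\#\{j:\theta_j\le\theta\}$, and put
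$$
d_K(\mu_N,\nu)=\sup_{0\le\theta<2\pi}\Big|\frac{\mathcal N_\theta}{N}-\frac{\theta}{2\pi}\Big|.
$$
We prove both theorems of Meckes and Meckes [MM].

**Theorem 1.** *There are universal constants $c_1,c_2,c_3>0$ such that, for all $N\ge2$,*
$$
c_1\frac{\log N}{N}\le \mathbb E\,d_K(\mu_N,\nu)\le c_2\frac{\log N}{N},
$$
*and, with probability one, $d_K(\mu_N,\nu)\le c_3(\log N)/N$ for all sufficiently large $N$.*

**Theorem 2.** *For every $p>0$, $\ \dfrac{N}{\log N}\,d_K(\mu_N,\nu)\to\dfrac1\pi$ in $L^p$.*

The case $N=1$ must be excluded because $\log 1=0$. The almost sure statement holds for any coupling of the matrices.

### Previous proofs

The proof of Theorem 1 in [MM] rests on four earlier results:

- the representation of determinantal counts as sums of independent Bernoulli variables [HKPV];
- negative association for determinantal processes [G];
- Kolmogorov's lower bound for tail probabilities;
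- two-sided variance estimates for the number of eigenvalues in an arc.

Theorem 2 is deduced in [MM] from the law of large numbers of Arguin, Belius and Bourgade [ABB] for the maximum of the centered counting function, together with its analogue for the minimum. The proof in [ABB] uses Riemann–Hilbert asymptotics of Toeplitz determinants with $N$-dependent symbols.

There are other routes to that law of large numbers. Chhaibi, Madaule and Najnudel [CMN] use Verblunsky coefficients and barrier estimates to locate the maximum up to a tight error. Paquette and Zeitouni [PZ] obtain limit laws in the same framework. Lambert [L] obtains the leading order from loop equations, rigidity estimates and Gaussian multiplicative chaos; see also [LN]. These papers treat all circular $\beta$-ensembles and contain finer results that we do not recover.

### What is new

The theorems are known. The contribution is the two lower-bound arguments, which to my knowledge are new and which make all the tools listed above unnecessary.

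Both arguments use only polynomials in the traces of powers of $U$ that lie within the range of the Diaconis–Shahshahani moment identity. There is therefore no Gaussian approximation error to estimate.

- For Theorem 1 we apply Chebyshev's inequality once, to the integral of a power of a difference of Fejér means (Section 3).
- For Theorem 2 we integrate the centered counting function against one nonnegative polynomial, a random Riesz product (Section 4).

The two lower bounds are independent of each other. A reader who wants only Theorem 1 can skip Section 4. A reader who wants both theorems can skip Section 3.2, since Theorem 2 implies the lower bound in Theorem 1.

Several ideas are borrowed. The discretization in the upper bound is that of [MM]. Applying the second moment method to an integral of a function of a random trigonometric polynomial goes back to Salem and Zygmund [SZ]. Bounding a supremum from below with a Riesz product is Sidon's method, used for discrepancy by Halász [H]. Splitting into scales and discarding the first ones is as in [K, ABB]. Products of short polynomials over scales are also familiar from moments of $L$-functions [RS].

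## 2. Notation and two classical identities

Write $\int f=\frac1{2\pi}\int_{-\pi}^{\pi}f(\theta)\,d\theta$, and write $\|\cdot\|_p$ for the $L^p$ norm of a random variable. The letters $c,C$ denote positive constants independent of $N$. We write $g,g_\rho$ for jointly Gaussian standard normal variables with correlation $\rho$.

Let $s$ be the $2\pi$-periodic function equal to $(\pi-x)/2$ on $[0,2\pi)$, and set
$$
h(\theta)=\sum_{j=1}^N s(\theta-\theta_j),\qquad M=\sup_\theta|h(\theta)|,\qquad D=\pi N\,d_K(\mu_N,\nu).
$$
The function $h$ jumps by $\pi$ at each eigenangle and has slope $-N/2$ elsewhere. Hence, almost surely, $h(\theta)-h(0)=\pi\mathcal N_\theta-N\theta/2$ on $[0,2\pi)$, and
$$
D=\sup_\theta|h(\theta)-h(0)|,\qquad |D-M|\le|h(0)|,\qquad D\le 2M. \tag{1}
$$
Since $s$ has Fourier series $\sum_{k\ge1}\sin(kx)/k$, the Fourier series of $h$ is $\sum_{k\ge1}h_k$, where
$$
h_k(\theta)=\frac1k\operatorname{Im}\big(T_ke^{ik\theta}\big),\qquad T_k=\operatorname{Tr}U^{-k}.
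$$

We use two classical identities. Both follow from Cauchy's determinant, and the appendix gives their short proofs.

**Lemma A** (see [FH, KS]). *For all real $t$ and $\theta$,*
$$
\mathbb E\,e^{2th(\theta)}=\prod_{k\ge1}\Big(1+\frac{t^2}{k^2}\Big)^{\min(k,N)}\le (e^2N)^{t^2}.
$$

Give $T_k$ and $\overline{T_k}$ *weight* $k$. The weight of a monomial is the sum of the weights of its factors. The weight of a polynomial is the largest weight of its monomials.

**Lemma B** (Diaconis–Shahshahani [DS, DE]). *The expectation of a polynomial of weight at most $N$ in the $T_k,\overline{T_k}$ is unchanged if the $T_k$ are replaced by independent rotation-invariant complex Gaussians with $\mathbb E|T_k|^2=k$.*

We call this replacement the *Gaussian model*. In it the $h_k$ are independent centered Gaussian processes, with
$$
\mathbb E\,h_k(\theta)h_k(\theta')=\frac{\cos k(\theta-\theta')}{2k}. \tag{2}
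$$

## 3. Proof of Theorem 1

### 3.1. Upper bounds

The function $h(\theta)+N\theta/2$ is nondecreasing, so $M\le\pi+\max_{1\le k\le N}|h(2\pi k/N)|$. Lemma A with $t=\pm1$ gives
$$
\mathbb E\,e^{2M}\le e^{2\pi}\cdot 2N\cdot e^2N=CN^2. \tag{3}
$$
By Jensen's inequality, $\mathbb EM\le\log N+C$. By Markov's inequality, $\mathbb P(M>2\log N)\le CN^{-2}$, which is summable. Both upper bounds now follow from $D\le2M$ and the Borel–Cantelli lemma, with $c_3=4/\pi$.

### 3.2. Lower bound

Since $\mathbb E\,d_K(\mu_N,\nu)>0$ for every $N$, we may assume that $N$ is large. Put $m=\lfloor N^{1/3}\rfloor$ and $q=\lfloor\frac15\log N\rfloor$, and let
$$
Y=\sum_k w_kh_k,\qquad w_k=\Big(1-\frac{k}{m^2}\Big)_+-\Big(1-\frac km\Big)_+ .
$$
This is the difference of two Fejér means of $h$. Each lies between $\inf h$ and $\sup h$, so $|Y|\le 2D$.

We have $0\le w_k\le\min(1,k/m)$, and $w_k\ge\frac12$ for $m\le k\le m^2/2$. In the Gaussian model $Y$ is stationary. By (2) and Parseval's identity, its variance $\sigma^2$ and correlation function $\rho(\theta)$ satisfy
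$$
\sigma^2=\sum_k\frac{w_k^2}{2k}\ge c\log N,\qquad \int\rho^2=\frac1{8\sigma^4}\sum_k\frac{w_k^4}{k^2}\le\frac1m .
$$

Let $Z=\int(Y/\sigma)^{2q}$. The polynomial $Z^2$ has weight at most $4qm^2\le N$, so the mean and variance of $Z$ may be computed in the Gaussian model. The mean is
$$
\kappa=(2q-1)!!\ge (q/e)^q .
$$
By Wick's formula, $\operatorname{Cov}(g^{2q},g_\rho^{2q})$ is a sum of at most $(4q-1)!!\le4^q\kappa^2$ terms, each a positive even power of $\rho$. Therefore
$$
\operatorname{Var}Z\le4^q\kappa^2\int\rho^2\le \frac{4^q\kappa^2}{m}.
$$
Since $\frac15\log4<\frac13$, Chebyshev's inequality gives $\mathbb P(Z<\kappa/2)\le4^{q+1}/m\to0$. Thus, with probability tending to one,
$$
2D\ge\sup|Y|\ge\sigma Z^{1/(2q)}\ge\sigma\sqrt{q/(2e)}\ge c\log N .
$$
Taking expectations completes the proof of Theorem 1. $\square$

## 4. Proof of Theorem 2

Estimate (3) already has the sharp constant, so the main task is to show that $\mathbb EM\ge(1-o(1))\log N$. Fix $a\in(0,1)$. We construct a random trigonometric polynomial $R\ge0$ such that
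$$
\mathbb E\int hR\ge(a-o(1))\log N\qquad\text{and}\qquad \int R\to1\ \text{ in }L^2 .
$$
In this section constants may depend on $a$.

### Step 1. A polynomial in one variable

*There are an integer $b\ge2$ and a polynomial $\phi\ge0$ on $\mathbb R$, both depending only on $a$, such that*
$$
\mathbb E\phi(g)=1,\qquad \mathbb E\,g\phi(g)>a\sqrt{2\log b},\qquad B:=\mathbb E\phi(g)^2<b. \tag{4}
$$

Let $\tau=a\sqrt{2\log b}$. As $b\to\infty$ we have $\mathbb P(g>\tau)=b^{-a^2+o(1)}$, so we can fix $b$ with $\mathbb P(g>\tau)>1/b$. The function $f=\mathbf 1_{(\tau,\infty)}/\mathbb P(g>\tau)$ then satisfies the three conditions in (4).

Polynomials are dense in $L^4$ of the Gaussian measure. (If $u\in L^{4/3}$ annihilates them, the entire function $z\mapsto\mathbb E\,u(g)e^{izg}$ vanishes identically, so $u=0$.) Take real polynomials $Q_j\to\sqrt f$ in $L^4$. Then $Q_j^2/\mathbb EQ_j(g)^2\to f$ in $L^2$. The inequalities in (4) are strict, so this polynomial serves as $\phi$ for large $j$.

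The function $\rho\mapsto\mathbb E\,\phi(g)\phi(g_\rho)$ is a polynomial by Wick's formula, and it equals $1$ at $\rho=0$. Together with Cauchy–Schwarz, this gives
$$
0\le\mathbb E\,\phi(g)\phi(g_\rho)\le\min\{B,\ 1+C|\rho|\}\qquad(|\rho|\le1). \tag{5}
$$

### Step 2. The Riesz product

Let $d=\deg\phi$. For large $N$ put $n=\lfloor\log_b(N/(4d))\rfloor$ and $r=\lfloor\sqrt n\rfloor$. For $l\ge1$ define
$$
I_l=\{k: b^{l-1}\le k<b^l\},\qquad \sigma_l^2=\sum_{k\in I_l}\frac1{2k}\ge\frac{\log b}2,\qquad X_l=\frac1{\sigma_l}\sum_{k\in I_l}h_k .
$$
Set
$$
R(\theta)=\prod_{l=r+1}^{n}\phi\big(X_l(\theta)\big)\ge0,\qquad W=\int R .
$$
Both the weight of $R(\theta)$ and its trigonometric degree are at most $d\sum_{l=1}^n b^l\le2db^n\le N/2$. Consequently
$$
W,\qquad W^2,\qquad \int hR=\sum_{k\le N/2}\int h_kR
$$
are polynomials of weight at most $N$. By Lemma B we may compute their expectations in the Gaussian model.

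In that model the processes $X_l$ are independent, and each $X_l(\theta)$ is standard normal. Each $h_k$ with $k\notin I_{r+1}\cup\dots\cup I_n$ is centered and independent of $R$. So (4) gives $\mathbb EW=1$ and
$$
\mathbb E\int hR=\sum_{l=r+1}^n\sigma_l\,\mathbb E\,g\phi(g)\ge(n-r)\,a\log b=(a-o(1))\log N. \tag{6}
$$

### Step 3. The total mass tends to one

For $0<|\theta|\le\pi$, a sum of $\cos k\theta$ over consecutive integers is at most $\pi/|\theta|$ in absolute value. Summation by parts therefore bounds the correlation function of $X_l$:
$$
|\rho_l(\theta)|=\Big|\frac1{\sigma_l^2}\sum_{k\in I_l}\frac{\cos k\theta}{2k}\Big|\le\frac{C}{b^l|\theta|}.
$$
By independence, stationarity, (5) and $B\ge1$,
$$
\mathbb EW^2=\int\prod_{l=r+1}^n\mathbb E\,\phi(g)\phi(g_{\rho_l(\theta)})\le\int G_r,
\qquad G_r(\theta):=\prod_{l>r}\min\Big\{B,\ 1+\frac C{b^l|\theta|}\Big\}.
$$
In the product $G_0$, at most $\log_b(\pi/|\theta|)$ indices satisfy $b^l|\theta|\le\pi$. Bound each of those factors by $B$. Over the remaining indices $\sum (b^l|\theta|)^{-1}\le 2/\pi$, so their factors have bounded product. Hence
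$$
G_0(\theta)\le C\,(\pi/|\theta|)^{\log_bB},
$$
which is integrable because $B<b$.

For $\theta\ne0$, $G_r(\theta)$ is the tail of a convergent product and decreases to $1$ as $r\to\infty$. By dominated convergence, $\int G_r\to1$. Since $\mathbb EW=1$ and $r\to\infty$ with $N$,
$$
\|W-1\|_2\to0 . \tag{7}
$$

### Step 4. Conclusion

We return to the unitary matrix, for which (6) and (7) hold by Lemma B. By (3),
$$
\|(M-\log N)_+\|_p=O(1)\qquad\text{for every fixed }p. \tag{8}
$$
In particular $\|M\|_2=O(\log N)$. Since $R\ge0$, we have $\int hR\le MW$, and so
$$
\mathbb EM\ \ge\ \mathbb E\int hR-\|M\|_2\,\|W-1\|_2\ \ge\ (a-o(1))\log N .
$$
This holds for every $a<1$. Using (8) again,
$$
\mathbb E\Big(1-\frac M{\log N}\Big)_+=1-\frac{\mathbb EM}{\log N}+\frac{\mathbb E(M-\log N)_+}{\log N}\longrightarrow0 .
$$
The variable $(1-M/\log N)_+$ lies in $[0,1]$, so it tends to $0$ in every $L^p$. With (8), this shows that $M/\log N\to1$ in every $L^p$.

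Finally, Lemma A with $t=\pm(2+\log N)^{-1/2}$ gives $\|h(0)\|_p=O(\sqrt{\log N})$. By (1), $D/\log N\to1$ in every $L^p$. This is Theorem 2. $\square$

**Remark.** The same argument proves the main theorem of [ABB]. Let $P(\theta)=\det(I-e^{i\theta}U^*)$ and $M'=\max_\theta\log|P(\theta)|$, which is nonnegative because $\int P=1$.

The Fourier terms of $\log|P|$ are $-\operatorname{Re}(T_ke^{ik\theta})/k$. In the Gaussian model they have the same law as the $h_k$, so Steps 1–3 apply unchanged.

By (9) below, $\mathbb E|P(\theta)|^2$ is the $N\times N$ tridiagonal determinant with entries $-1,2,-1$, which equals $N+1$. Cauchy–Schwarz gives $\max|P|^2\le(N+1)\int|P|^2$, so (3) holds for $M'$. Step 4 then gives $M'/\log N\to1$ in every $L^p$.

## Appendix. Proofs of the two classical identities

Let $\Delta(x)=\prod_{j<k}(x_k-x_j)$ and $z_j=e^{-i\theta_j}$. Weyl's formula says that the unordered eigenangles have density $|\Delta(z)|^2/N!$ with respect to the uniform probability measure on the torus.

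Expanding both determinants gives Andréief's identity
$$
\frac1{N!}\int\!\cdots\!\int\det\big(u_j(\theta_k)\big)\det\big(v_j(\theta_k)\big)=\det\Big(\int u_jv_k\Big), \tag{9}
$$
where all determinants are $N\times N$. We also use the two forms of Cauchy's determinant:
$$
\det\Big(\frac1{x_j+y_k}\Big)=\frac{\Delta(x)\Delta(y)}{\prod_{j,k}(x_j+y_k)},\qquad
\det\Big(\frac1{1-x_jy_k}\Big)=\frac{\Delta(x)\Delta(y)}{\prod_{j,k}(1-x_jy_k)}.
$$

**Proof of Lemma A.** Assume $t\neq0$. The density is invariant under $\theta_j\mapsto\theta-\theta_j$, so $h(\theta)$ has the law of $\sum_js(\theta_j)$. Apply (9) with $u_j(x)=e^{2ts(x)}e^{-i(j-1)x}$ and $v_k(x)=e^{i(k-1)x}$, and then the first Cauchy formula:
$$
\mathbb E\,e^{2th(\theta)}=\det\Big(\frac{\sinh\pi t}{\pi\,(t+i(j-k))}\Big)
=\Big(\frac{\sinh\pi t}{\pi t}\Big)^N\prod_{k=1}^{N-1}\Big(1+\frac{t^2}{k^2}\Big)^{-(N-k)} .
$$
Euler's product $\sinh(\pi t)/(\pi t)=\prod_{k\ge1}(1+t^2/k^2)$ gives the identity. The inequality follows from $\sum_k\min(k,N)/k^2\le2+\log N$. $\square$

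**Proof of Lemma B.** Take $x,y\in\mathbb C^N$ near $0$, each with distinct coordinates. Apply (9) with $u_j(\theta)=(1-x_je^{-i\theta})^{-1}$ and $v_k(\theta)=(1-y_ke^{i\theta})^{-1}$, for which $\int u_jv_k=(1-x_jy_k)^{-1}$. Evaluate all three determinants by the second Cauchy formula and cancel $\Delta(x)\Delta(y)$:
$$
\mathbb E\prod_{j,k}\frac1{(1-x_jz_k)(1-y_j\overline{z_k})}=\prod_{j,k}\frac1{1-x_jy_k}.
$$
By continuity this holds for all $x,y$ near $0$. With $p_k(x)=\sum_jx_j^k$, it reads
$$
\mathbb E\exp\sum_{k\ge1}\frac{p_k(x)T_k+p_k(y)\overline{T_k}}k=\exp\sum_{k\ge1}\frac{p_k(x)p_k(y)}k .
$$
The terms of total degree at most $N$ in $(x,y)$ involve only the $p_k(x),p_k(y)$ with $k\le N$, and these are algebraically independent. Comparing coefficients gives
$$
\mathbb E\prod_kT_k^{\alpha_k}\overline{T_k}^{\,\beta_k}=\mathbf 1_{\alpha=\beta}\prod_kk^{\alpha_k}\alpha_k!
\qquad\text{whenever}\quad\sum_kk(\alpha_k+\beta_k)\le N .
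$$
These are the moments of the Gaussian model. $\square$
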